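\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Viscous contact waves of the Landau equation]{A short proof of the stability of viscous contact waves for the Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

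\begin{abstract}
Duan, Yang and Yu proved that weak viscous contact waves of the one-dimensional Landau equation with Coulomb interactions are asymptotically stable. Their proof rests on a velocity weight $\exp(q(t)\jx^2)$ whose exponent is driven by the solution. We give a shorter proof of the same theorem, in the same norms, in which $q$ is a constant. The equation is differentiated along two vector fields that commute with the Lagrangian transport operator, so the terms that required a decreasing exponent do not appear. A cancellation between the relative entropy and the microscopic energy replaces the Navier--Stokes reformulation, and the heat kernel estimate is carried out for the pressure, the velocity and the entropy. The weighted collision estimates, the decay of the Burnett functions and local existence are proved as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

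\subsection{Formulation of the problem}
We consider the Landau equation with slab symmetry,
\begin{equation}\label{eul}
\p_tF+\xi_1\p_yF=Q(F,F),\qquad t>0,\ y\in\R,\ \xi\in\R^3,
\end{equation}
with the Coulomb collision operator
\[
Q(f,h)=\nabla_\xi\cdot\big\{(\phi*f)\nabla_\xi h-(\phi*\nabla_\xi f)h\big\},\qquad
\phi(\xi)=\frac1{|\xi|}\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\]
A function of $\xi$ is \emph{microscopic} if its integrals against the collision invariants $1,\xi,|\xi|^2$ vanish. This is always the case for $L_fh:=Q(f,h)+Q(h,f)$. With $R=2/3$, a fluid state $U=(v,u,\theta)$ has pressure $p=R\theta/v$ and Maxwellian
\[
M_U=\frac{1}{v(2\pi R\theta)^{3/2}}\,e^{-|\zeta|^2/2},\qquad \zeta=\frac{\xi-u}{\sqrt{R\theta}}.
\]
Let $P_U$ be the projection onto $M_U\operatorname{span}\{1,\xi,|\xi|^2\}$ along the microscopic functions. We fix $U_*=(1,0,3/2)$ and put $\mu=M_{U_*}$, $P=P_{U_*}$, $L=L_\mu$.

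The fluid state $U(t,y)$ of a solution is defined by requiring that $F-M$ be microscopic, where $M=M_U$. In the mass coordinate $x$, given by $dy=v\,dx+u_1\,dt$, equation \eqref{eul} reads
\begin{equation}\label{lag}
DF=Q(F,F),\qquad D:=\p_t+\frac{\xi_1-u_1}{v}\p_x,\qquad F|_{t=0}=F_0.
\end{equation}
As $x\to\pm\infty$, the data tend to $M_{U_\pm}$, where $u_+=u_-=(u_{1-},0,0)$, $p_+=p_-$ and $\delta:=|\theta_+-\theta_-|>0$.

\begin{definition}\label{def}
Let $\kappa(\theta)$ be the heat conductivity \eqref{kappa}, and let $\Theta(x/\sqrt{1+t})$ be the self-similar solution, with limits $\theta_\pm$ at $\pm\infty$, of
\[
\Theta_t=(a(\Theta)\Theta_x)_x,\qquad a(\theta)=\frac{9p_+\kappa(\theta)}{10\theta}
\]
(see \cite{DP,HMX}). The viscous contact wave is $\bar M=M_{\bar U}$, where
\[
\bar v=\frac{R\Theta}{p_+},\qquad \bar u=\Big(u_{1-}+\frac{R}{p_+}a(\Theta)\Theta_x,\,0,\,0\Big),\qquad\bar\theta=\Theta .
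\]
\end{definition}

\subsection{Weight, norm and main result}
The perturbation is that of \cite{DYY}:
\[
\wt U=U-\bar U,\qquad g=\sqrt\mu\,\mathbf g=F-M-\bar G,
\]
\[
\bar G=\frac1vL_M^{-1}(I-P_U)\xi_1M\Big\{\frac{|\xi-u|^2\bar\theta_x}{2R\theta^2}+\frac{(\xi-u)\cdot\bar u_x}{R\theta}\Big\}.
\]
Write $\p^\alpha_\beta=\p_t^{\alpha_0}\p_x^{\alpha_1}\p_\xi^\beta$, $\sigma=\phi*\mu$ and $\sigma[X]=X\cdot\sigma X$. For $l\ge2$ and $q\ge0$ let
\[
w(\beta)=\jx^{l-|\beta|}e^{q\jx^2},\qquad \jx=\sqrt{1+|\xi|^2}.
\]
With $\|\cdot\|$ the $L^2$ norm, the energy and the dissipation are
\begin{align*}
\cE_q&=\sum_{|\alpha|\le2}\|\p^\alpha\wt U\|^2+\sum_{|\alpha|+|\beta|\le2}\|w(\beta)\p^\alpha_\beta\mathbf g\|^2,\\
\cD_q&=\sum_{1\le|\alpha|\le2}\|\p^\alpha\wt U\|^2+\sum_{|\alpha|+|\beta|\le2}\iint w(\beta)^2\Big(\sigma[\nabla_\xi\p^\alpha_\beta\mathbf g]+\frac14\sigma[\xi]\,|\p^\alpha_\beta\mathbf g|^2\Big)d\xi\,dx .
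\end{align*}
Time derivatives of the initial data are computed from the equation.

\begin{theorem}\label{thm}
For $l\ge2$ there are $\eta_0,\varepsilon_1>0$ and $C_0\ge1$ with the following property. Let $0\le q\le1/20$, $|U_\pm-U_*|\le\eta_0$, $F_0\ge0$ and $\cE_q(0)+\delta\le\varepsilon_1^2$. Then \eqref{lag} has a global solution $F\ge0$ such that
\begin{gather}
\sup_{t\ge0}\cE_q(t)+\int_0^\infty\cD_q(t)\,dt\le C_0\big(\cE_q(0)+\delta\big),\label{bound}\\
\lim_{t\to\infty}\Big\|\frac{F-\bar M}{\sqrt\mu}\Big\|_{L^\infty_xL^2_\xi}=0.\label{limit}
\end{gather}
It is the only solution with $\sup\cE_0\le C_0\varepsilon_1^2$ and $\int_0^\infty\cD_0\,dt<\infty$.
\end{theorem}

The main theorem of \cite{DYY} is stated for the exponent
\[
q(t)=\varepsilon_0-\frac1{\tilde C_0\sqrt{\varepsilon_0}}\int_0^tq_3(s)\,ds,
\]
\[
q_3=\|\bar v_x\|_{L^\infty}^3+\|\bar v_t\|^2+\sum_{|\alpha|=2}\|\p^\alpha\bar v\|^2+\sum_{1\le|\alpha|\le2}\|\p^\alpha(\bar u,\wt v,\wt u)\|^2 .
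\]
It is the following consequence of Theorem \ref{thm}.

\begin{corollary}[Duan--Yang--Yu]\label{cor}
Let $l\ge2$, $\tilde C_0>0$, $|U_\pm-U_*|\le\eta_0$, and let $\varepsilon_0>0$ be small enough. If $F_0\ge0$ and $C_0(\cE_{q(0)}(0)+\delta)\le\varepsilon_0^2$, then \eqref{lag} has a unique global solution $F\ge0$ with $\inf_tq(t)>0$ and
\[
\sup_{t\ge0}\cE_{q(t)}(t)+\int_0^\infty\cD_{q(t)}(t)\,dt\le\varepsilon_0^2 .
\]
This solution satisfies \eqref{limit}.
\end{corollary}

\subsection{Relevant literature}
The theory of the Landau equation near a global Maxwellian starts with Degond--Lemou \cite{DL} and Guo \cite{Guo}. The loss of one power of $\jx$ per velocity derivative comes from \cite{Guo}, and the Gaussian weights from Strain--Guo \cite{SG}. We place the weights directly on $F$, without conjugating by $\sqrt\mu$, as Carrapatoso--Mischler \cite{CM} do.

Viscous contact waves were shown to be stable by Huang--Matsumura--Xin \cite{HMX} for the Navier--Stokes equations, and by Huang--Yang \cite{HY} and Huang--Xin--Yang \cite{HXY} for the cutoff Boltzmann equation. These works use anti-derivatives. Huang--Li--Matsumura \cite{HLM} replaced anti-derivatives by an estimate weighted with the square of a heat kernel, and the two multipliers in Lemma \ref{lemW} are theirs. An entropy variable and acoustic variables are also used in the recent work of Li--Liu \cite{LL} on large perturbations of Navier--Stokes contact waves.

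The closest work to ours is \cite{DYY}, where the theorem was first proved. We keep its decomposition $F=M+\bar G+g$, which goes back to \cite{LY,LYY,LYYZ,DY}, and its use of the equation for $F$ at top order. Duan--Huang--Li--Xu \cite{DHLX} have since obtained the optimal rate $(1+t)^{-1/2}$ for planar waves on $\R\times\mathbb T^2$. They work in Eulerian coordinates with a constant $q$. In those coordinates a structural condition on the contact field fails. They restore it by a further transformation, and they add diffusion waves to the profile. Their rate is a statement about localized perturbations, while Theorem \ref{thm} assumes only square integrability.

\subsection{Key points of the proof}
The simplification has four sources.

\smallskip
(1) Applying $\p_t$ or $\p_x$ to \eqref{lag} creates commutators such as $u_{1x}g_x$, which the weak Coulomb dissipation cannot absorb. They are the reason for $q(t)$ in \cite{DYY}. We compare $U$ with $\bar U$ in the mass coordinate, where the contact wave has a good structure, but we differentiate along the Eulerian coordinate fields. These commute with $D$.

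\smallskip
(2) The linear coupling terms in the relative entropy identity and in the energy identity for $g$ cancel. The fluid dissipation is then read off from moments of the equation for $g$, in the manner of Kawashima \cite{Ka} and Guo \cite{Guo04}. No Navier--Stokes system is derived, and $L_M^{-1}$ is never applied to the unknown.

\smallskip
(3) Only two non-weighted energy identities are needed, of orders zero and two. The first order follows by interpolation. All the weighted bounds come from one linear inequality.

\smallskip
(4) The heat kernel multiplier of \cite{HLM} is applied to the entropy itself and not to its linearization. The entropy equation has no convective term, so the cubic corrections used in \cite{HLM,DYY} are unnecessary.

\smallskip
Apart from elementary properties of $Q$, the only facts about the Landau operator that we quote are \eqref{sigma} and \eqref{coer}, both from \cite{Guo}.

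\subsection{Organization of the paper}
Section \ref{s2} collects the norms, the equations and the bounds on the wave. Sections \ref{s3} and \ref{s4} contain the non-weighted and the weighted estimates, and Section \ref{s5} concludes. The auxiliary lemmas are proved in the appendix, Section \ref{s6}.

\medskip
\noindent{\it Notations.} Constants in $\ls$, $\approx$ and $O(\cdot)$ depend only on $l$. The symbol $\p^k$ stands for any derivative of order $k$ in $(t,x)$. Single bars denote norms in $\xi$, and double bars their $L^2$ norms in space. A tilde denotes the difference between a quantity and its value on the wave. We fix $q\in[0,1/20]$ and write $\cE=\cE_q$, $\cD=\cD_q$.

\section{Preliminaries}\label{s2}

\subsection{Velocity norms}
A \emph{weight} is a function $m\approx\jx^ke^{b|\xi|^2}$ that is a constant multiple of the right side, with $0\le k\le l$ and $1/8\le b\le3/8$. The main ones are $m_*=\mu^{-1/2}$, indicated by the subscript $*$, and $m_\beta=w(\beta)\mu^{-1/2}\ge m_*$. Put
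\[
\langle f,h\rangle_m=\int m^2fh\,d\xi,\qquad
|f|_{m,+}^2=\int m^2\big(\sigma[\nabla_\xi f]+\jx^{-1}f^2\big)d\xi,\qquad |f|_\flat=|\jx^7f|_{L^2}.
\]
Let $|f|_m^2=\langle f,f\rangle_m$, and let $|\cdot|_{m,-}$ be dual to $|\cdot|_{m,+}$ for this product. Then
\begin{equation}\label{triv}
|f|_{m,-}\le|\jx^{1/2}f|_m,\qquad |f|_\flat\ls\min\{|f|_m,|f|_{m,+}\}.
\end{equation}
From \cite[Lemmas 3 and 5]{Guo} we take
\begin{gather}
\sigma[X]\approx\jx^{-3}\big(|X|^2+|\xi\times X|^2\big),\qquad X\in\R^3,\label{sigma}\\
-\langle Lf,f\rangle_*\ge c\,|(I-P)f|_{*,+}^2 .\label{coer}
\end{gather}
In particular $\sigma[\xi]\approx|\xi|^2\jx^{-3}$. Together with the Poincar\'e inequality near $\xi=0$, this shows that $|\cdot|_{m,+}$ is equivalent to Guo's dissipation norm with weight $m\sqrt\mu$, applied to $f/\sqrt\mu$. Moreover $\sqrt\mu\,\p_\beta\mathbf g$ is a combination of the $\p_{\beta'}g$, $\beta'\le\beta$, with polynomial coefficients of degree at most $|\beta-\beta'|$, and conversely. Hence the microscopic parts of $\cE$ and $\cD$ are equivalent to
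\[
E[g]=\sum_{|\alpha|+|\beta|\le2}\|\p^\alpha_\beta g\|_{m_\beta}^2
\quad\text{and}\quad
E^+[g]=\sum_{|\alpha|+|\beta|\le2}\|\p^\alpha_\beta g\|_{m_\beta,+}^2 .
\]

We write $f=\cO(h)$, for $h=h(t,x)\ge0$, if each Schwartz seminorm of $\xi\mapsto e^{3|\xi|^2/10}f$ is bounded by a constant times $h$. Since $q\le1/20$, all the above norms of $\p_\beta f$ with the weights $m_*$, $m_\beta$ are then $\ls h$. We call $K(U,\xi)$ \emph{Gaussian} if $K$ and its $U$-derivatives are $\cO(1)$ for $U$ near $U_*$. Thus $M_U$ is Gaussian, and $P_Uf$ is a combination of five moments of $f$ with Gaussian coefficients.

\subsection{Macro-micro decomposition}
The Burnett functions are
\[
\hat A=\tfrac12\xi_1(|\xi|^2-5),\qquad \hat B=\xi_1\xi-\tfrac13|\xi|^2e_1,\qquad A=L^{-1}(\hat A\mu),\qquad B=L^{-1}(\hat B_1\mu).
\]
By Lemma \ref{lemB}, $A$ is odd, $B$ is even, and $A(\zeta)$, $B(\zeta)$ are Gaussian. The heat conductivity is
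\begin{equation}\label{kappa}
\kappa(\theta)=-R(R\theta)^{5/2}\int\hat AA\,d\xi>0 .
\end{equation}
Let $M'_U$ be the differential of $U\mapsto M_U$. For $V=(V_v,V_u,V_\theta)\in\R^5$ one computes
\[
\Lambda_UV:=(I-P_U)(\xi_1M'_UV)=\big(\sqrt{R/\theta}\,V_\theta\hat A(\zeta)+V_u\cdot\hat B(\zeta)\big)M .
\]
Therefore
\begin{equation}\label{DM}
(I-P_U)DM=v^{-1}\Lambda_UU_x,\qquad L_M\bar G=v^{-1}\Lambda_U\bar U_x .
\end{equation}
As $\phi$ is homogeneous of degree $-1$, $Q$ commutes with the substitution $\xi\mapsto\zeta$. This gives
\begin{equation}\label{Gbar}
\bar G=v^{-1}\big(\sqrt{R/\theta}\,\bar\theta_xA(\zeta)+\bar u_{1x}B(\zeta)\big).
\end{equation}
The moments of \eqref{lag} are the conservation laws
\begin{equation}\label{fluid}
v_t=u_{1x},\qquad u_t+p_xe_1=-\Pi_x,\qquad \theta_t+pu_{1x}=-J_x-\Pi\cdot u_x .
\end{equation}
Here $\Pi$ and $J$ are the integrals of $\bar G+g$ against $(\xi_1-u_1)(\xi-u)$ and $\frac12(\xi_1-u_1)|\xi-u|^2$. By \eqref{kappa}, \eqref{Gbar} and parity, there is a smooth vector $\nu(U)$ such that
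\begin{equation}\label{flux}
\Pi=\int\hat Bg\,d\xi+\nu(U)\bar u_{1x},\qquad J=\int(\hat A-u\cdot\hat B)g\,d\xi-\frac{\kappa(\theta)}v\bar\theta_x .
\end{equation}

Finally, we introduce the vector fields
\[
Z_0=\p_t-\frac{u_1}v\p_x,\qquad Z_1=\frac1v\p_x,\qquad Z^\alpha=Z_0^{\alpha_0}Z_1^{\alpha_1}.
\]
They are the partial derivatives in the coordinates $(t,y)$. Hence they commute with each other and with $D=Z_0+\xi_1Z_1$.

\subsection{Viscous contact waves}
With $\bar J=-\kappa(\bar\theta)\bar\theta_x/\bar v$, Definition \ref{def} gives
\begin{equation}\label{wave}
\bar p=p_+,\qquad \bar v_t=\bar u_{1x},\qquad \bar\theta_t+p_+\bar u_{1x}=\tfrac53\bar\theta_t=-\bar J_x .
\end{equation}
In the similarity variable $\tau$, the function $a(\Theta)\Theta'$ is a constant multiple of $\exp(-\int_0^\tau\frac{s\,ds}{2a(\Theta(s))})$. So $\Theta$ is monotone, and each of its derivatives is $O(\delta e^{-2\lambda\tau^2})$ for a fixed $\lambda>0$. In terms of
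\[
\omega=(1+t)^{-1/2}e^{-\lambda x^2/(1+t)},\qquad \|\omega^2\|\ls(1+t)^{-3/4},
\]
we obtain
\begin{equation}\label{decay}
\begin{gathered}
|\p\bar U|\ls\delta(1+t)^{1/2}\omega^2\le\delta\omega,\qquad \|\bar u_t\|\ls\delta(1+t)^{-5/4},\\
|\bar U_t|+|\bar u_x|+|\p^2\bar U|+|\p^3\bar U|\ls\delta\omega^2 .
\end{gathered}
\end{equation}

\section{Non-weighted energy estimates}\label{s3}

\subsection{Reformulated system}
In this section and the next, $F$ is a solution on $[0,T]$ with $T\ge1$. We assume that the functions entering $\cE$ are continuous in time in their norms, that $\cD$ is integrable, and that for a small constant $\eta>0$
\begin{equation}\label{apriori}
|U_\pm-U_*|\le\eta,\qquad \sE:=\cE+\delta\le\eta^2\quad\text{on }[0,T].
\end{equation}
Let $s=\ln\theta+R\ln v$ be the entropy and put $z=(\wt p,\wt u_1,\wt s)$, so that $|z|\approx|\wt v|+|\wt u_1|+|\wt\theta|$. Set
\begin{gather*}
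\sW=\|\omega z\|^2,\qquad \sD=\cD+\eta\sW+\delta(1+t)^{-5/4},\\
N=\sup_{[0,T]}\sE+\int_0^T\sD\,dt,\qquad \sR=\sE(0)+\eta N .
\end{gather*}
Our aim is the inequality $N\ls\sR$, with a constant independent of $T$ and $\eta$.

The function $r=\sum_{1\le|\alpha|\le2}|\p^\alpha\wt U|+\sqrt\delta\,\omega^2$ satisfies $\|r\|^2\ls\min\{\sE,\sD\}$. The embedding $H^1(\R)\subset L^\infty$, \eqref{decay} and \eqref{Gbar} give
\begin{equation}\label{point}
\begin{gathered}
|U-U_*|+|\p U|+|g|_\flat+|\p g|_\flat\ls\eta,\qquad |\p^2U|\ls r,\qquad |\p U|^2+\delta\omega^2\ls\eta r,\\
\bar G,\ \p\bar G=\cO(\delta\omega),\qquad \p\bar G,\ \p^2\bar G=\cO(\eta r).
\end{gathered}
\end{equation}
Since $\delta\sW\le\eta\sD$, it follows from these bounds and \eqref{flux} that
\begin{equation}\label{small}
\begin{gathered}
\big\||z||U_x|\big\|+\Big\|\Pi-\int\hat Bg\,d\xi\Big\|+\Big\|\wt J-\int\hat Ag\,d\xi\Big\|\ls\eta\sqrt\sD,\\
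\|z_x\|+\|u_x\|+\|\Pi\|+\|\wt J\|\ls\sqrt\sD .
\end{gathered}
\end{equation}

Put $H=-\wt J_x-\Pi\cdot u_x$. Subtracting \eqref{wave} from \eqref{fluid} yields
\begin{equation}\label{pert}
\wt v_t=\wt u_{1x},\qquad \wt u_t+\wt p_xe_1=-\Pi_x-\bar u_t,\qquad (\wt\theta+p_+\wt v)_t=H-\wt p\,u_{1x}.
\end{equation}
We also have $\theta s_t=\theta_t+pv_t=H+\frac53\bar\theta_t$ and $vp_t+\frac53pv_t=R\theta s_t$. Hence
\begin{equation}\label{ps}
\wt p_t+\frac{5p}{3v}\wt u_{1x}=\frac RvH-\frac{5\bar u_{1x}}{3v}\wt p,\qquad
\wt s_t=\frac H\theta-\frac{5\bar\theta_t}{3\theta\bar\theta}\wt\theta .
\end{equation}

To derive the equation for $g$, apply $P_U$ to \eqref{lag}. As $g_t$ and $g_x$ are microscopic, $P_UDM=-P_UD\bar G-v^{-1}P_U(\xi_1g_x)$. Together with \eqref{DM} this gives
\begin{equation}\label{geq}
(D-L)g=P(\xi_1g_x)-\big(\tfrac23\wt\theta_x\hat A+\wt u_x\cdot\hat B\big)\mu+\cN .
\end{equation}
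The first two terms on the right are the value at $V=U_*$ of
\[
\ell(V)=V_v^{-1}\big(P_V(\xi_1g_x)-\Lambda_V\wt U_x\big),
\]
and
\[
\cN=\ell(U)-\ell(U_*)+L_{M-\mu+\bar G}\,g+Q(g,g)+Q(\bar G,\bar G)-(I-P_U)D\bar G .
\]
The next lemma contains all the nonlinear kinetic estimates of Sections \ref{s3} and \ref{s4}.

\begin{lemma}\label{lemN}
If $|\alpha|\le1$, $|\alpha|+|\beta|\le2$ and $m\in\{m_*,m_\beta\}$, then
\begin{equation}\label{N1}
\|\p^\alpha_\beta\cN\|_{m,-}\ls\eta\sqrt\sD .
\end{equation}
If $|\alpha|=2$ and $m\in\{m_*,m_0\}$, then
\begin{gather}
Z^\alpha F=M'_{U_*}\p^\alpha\wt U+\p^\alpha g+K_\alpha,\qquad \|K_\alpha\|_m\ls\eta\sqrt\sE,\quad\|K_\alpha\|_{m,+}\ls\eta\sqrt\sD,\label{exp}\\
\|(D-L)Z^\alpha F\|_{m,-}\ls\eta\sqrt\sD .\label{N2}
\end{gather}
\end{lemma}

\begin{proof}
We use \eqref{point} and the collision estimates \eqref{tri}, \eqref{prod} throughout.

For \eqref{N1}, note that $\ell(V)$ is linear in $\wt U_x$ and in moments of $g_x$, with Gaussian coefficients. So $\p^\alpha(\ell(U)-\ell(U_*))=\cO\big(\eta(r+|\p g|_\flat+|\p^2g|_\flat)\big)$. The function $M-\mu+\bar G$ and its first derivatives are $\cO(\eta)$, so the next term contributes at most $C\eta E^+[g]^{1/2}$. By \eqref{prod}, so does $Q(g,g)$. The derivatives of the last two terms have norm $\ls\delta^2\omega^2+\eta r\ls\eta r$ at each point.

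For $|\alpha|=2$ we have $Z^\alpha=\p^\alpha+O(\eta)\p^2+O(|\p U|)\p$. Hence
\[
Z^\alpha(M+\bar G)=M'_{U_*}\p^\alpha\wt U+\cO(\eta r),\qquad Z^\alpha g=\p^\alpha g+O(\eta)\p^2g+O(\eta)\p g,
\]
which proves \eqref{exp}. Now write $Z^\alpha=Z_iZ_j$. Differentiating \eqref{lag} produces no commutator, so
\[
(D-L)Z^\alpha F=L_{F-\mu}Z^\alpha F+L_{Z_iF}Z_jF .
\]
Here $F-\mu=g+\cO(\eta)$ and $Z_iF=Z_ig+\cO(|\p U|+\delta\omega)$. By \eqref{tri},
\[
|(D-L)Z^\alpha F|_{m,-}\ls\eta|Z^\alpha F|_{m,+}+|Z^\alpha F|_\flat|g|_{m,+}+\eta\big(r+|\p g|_{m,+}\big).
\]
By \eqref{exp}, $\|Z^\alpha F\|_{m,+}\ls\sqrt\sD$ and $\|Z^\alpha F\|_\flat\ls\eta$. Since $\sup_x|g|_{m,+}\ls\sqrt\sD$, this gives \eqref{N2}.
\end{proof}

\subsection{Lower order energy estimates}
With $\Phi(\tau)=\tau-1-\ln\tau$, the relative entropy is
\[
\mathsf e=\tfrac12|\wt u|^2+\wt\theta+p_+\wt v-\bar\theta\wt s=\tfrac12|\wt u|^2+R\bar\theta\,\Phi(v/\bar v)+\bar\theta\,\Phi(\theta/\bar\theta)\approx|\wt U|^2 .
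\]
By \eqref{pert}, \eqref{ps} and $\bar u_{1x}=R\bar\theta_t/p_+$,
\[
\mathsf e_t+(\wt p\,\wt u_1)_x=-\wt u\cdot\Pi_x+\frac{\wt\theta}\theta H-\wt u\cdot\bar u_t+\bar\theta_t\Big(\frac{5\wt\theta}{3\theta}-\frac{R\wt p}{p_+}-\wt s\Big).
\]
The last bracket is $O(|z|^2)$, because $\wt s=\frac53\ln(\theta/\bar\theta)-R\ln(p/p_+)$. By \eqref{decay}, the integral of the last two terms is thus $O(\eta\delta(1+t)^{-5/4}+\delta\sW)=O(\eta\sD)$. In the other two we integrate by parts. Using \eqref{small} and $(\wt\theta/\theta)_x=\frac23\wt\theta_x+O(\eta r+|z||U_x|)$, we find
\[
\frac d{dt}\int\mathsf e\,dx=\iint\big(\tfrac23\wt\theta_x\hat A+\wt u_x\cdot\hat B\big)g\,d\xi\,dx+O(\eta\sD).
\]
Next apply the energy identity \eqref{id} to \eqref{geq}. Since $Pg=0$ and $v=1+O(\eta)$, \eqref{coer} and \eqref{N1} give
\[
\frac12\frac d{dt}\int v|g|_*^2\,dx+c\|g\|_{*,+}^2\le-\iint\big(\tfrac23\wt\theta_x\hat A+\wt u_x\cdot\hat B\big)g\,d\xi\,dx+C\eta\sD .
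\]
The double integrals cancel in the sum. Therefore
\begin{equation}\label{low}
\sup_{[0,T]}\|\wt U\|^2+\int_0^T\|g\|_{*,+}^2\,dt\ls\sR .
\end{equation}

\subsection{High order energy estimates}
For $|\alpha|=2$, \eqref{id}, \eqref{coer} and \eqref{N2} give
\[
\frac d{dt}\int v|Z^\alpha F|_*^2\,dx+c\|(I-P)Z^\alpha F\|_{*,+}^2\le C\eta\sD .
\]
In \eqref{exp}, $M'_{U_*}$ is an isomorphism from $\R^5$ onto the range of $P$, and $P\p^\alpha g=0$. So
\begin{equation}\label{high}
\sup_{[0,T]}\|\p^\alpha\wt U\|^2+\int_0^T\|\p^\alpha g\|_{*,+}^2\,dt\ls\sR
\end{equation}
for $|\alpha|=2$. For Hilbert space valued functions on an interval of length at least one, $\|h'\|_{L^k}\ls\|h\|_{L^k}+\|h''\|_{L^k}$ when $k=2$ or $k=\infty$. We apply this in $t$ and in $x$. In view of \eqref{low}, it shows that \eqref{high} holds for all $|\alpha|\le2$.

It remains to recover the fluid dissipation. Call a function $h(t,x)$ \emph{good} if $\int_0^T\|h\|^2dt\ls\sR$. The functions $\eta r$, $\delta\omega z$ and $|\p^\alpha g|_{*,+}$, $|\alpha|\le2$, are good. By \eqref{flux} and \eqref{point}, so are the first and second derivatives of $\Pi$ and $J$.

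Let $|\alpha|\le1$. Apply $\p^\alpha$ to \eqref{geq} and integrate against $\hat A,\hat B_1,\hat B_2,\hat B_3$, which are orthogonal in $L^2(\mu\,d\xi)$. The moments of $\p^\alpha Dg$, $L\p^\alpha g$ and $\p^\alpha\cN$ are good, by \eqref{tri} and \eqref{N1}. Hence $\p^\alpha\wt\theta_x$ and $\p^\alpha\wt u_x$ are good. Since $\bar p_x=0$,
\[
\p^\alpha\big(p_x-R\wt\theta_x+\wt v_x\big)=O(\eta r+\delta\omega|z|).
\]
Now \eqref{fluid} and \eqref{decay} show that $\p^\alpha\wt v_t$, $\p^\alpha\wt\theta_t$ and $\p^\alpha(\wt u_t-\wt v_xe_1)$ are good. Finally, $\wt v_t=\wt u_{1x}$ gives
\[
\|\p^\alpha\wt v_x\|^2=\frac d{dt}\int\p^\alpha\wt v_x\,\p^\alpha\wt u_1\,dx+\|\p^\alpha\wt u_{1x}\|^2+\int\p^\alpha\wt v_x\,\p^\alpha(\wt v_x-\wt u_{1t})\,dx .
\]
Integrate in time and bound the boundary terms by \eqref{high}. It follows that $\p^\alpha\wt v_x$ is good, and then so is $\p^\alpha\wt u_t$. We have proved
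\begin{equation}\label{macro}
\sum_{1\le|\alpha|\le2}\int_0^T\|\p^\alpha\wt U\|^2dt\ls\sR .
\end{equation}

\section{Weighted energy estimates}\label{s4}

On a time interval $I=[t_0,t_1]$, let $Y(m)$ be the space of functions that are continuous in time for $\|\cdot\|_m$ and have finite norm
\[
\|f\|_{Y(m)}^2=\sup_I\|f\|_m^2+\int_I\|f\|_{m,+}^2\,dt .
\]
The energy identity \eqref{id} and the G\aa rding inequality \eqref{gar} give, uniformly in $I$,
\begin{equation}\label{lin}
\|f\|_{Y(m)}^2\ls\|f(t_0)\|_m^2+\int_I\big(\|(D-L)f\|_{m,-}^2+\|f\|_\flat^2\big)dt .
\end{equation}
Velocity derivatives obey
\[
[D-L,\p_\beta]f=-\beta_1Z_1\p_{\beta-e_1}f+\sum_{\beta'<\beta}\binom\beta{\beta'}L_{\p_{\beta-\beta'}\mu}\,\p_{\beta'}f .
\]
Since $\jx m_\beta\le m_{\beta'}$ for $\beta'<\beta$, we get from \eqref{triv}, \eqref{sigma} and \eqref{tri}, for $\beta\ne0$,
\begin{equation}\label{comm}
\|[D-L,\p_\beta]f\|_{m_\beta,-}+\|\p_\beta f\|_\flat\ls\sum_{\beta'<\beta}\big(\|\p_{\beta'}f\|_{m_{\beta'},+}+\|Z_1\p_{\beta'}f\|_{m_{\beta'},+}\big).
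\end{equation}

We now prove by induction on $|\beta|$ that, on $I=[0,T]$,
\begin{equation}\label{weighted}
\|\p^\alpha_\beta g\|_{Y(m_\beta)}^2\ls\sR,\qquad|\alpha|+|\beta|\le2 .
\end{equation}
Apply \eqref{lin} with $m=m_\beta$ to
\[
f=Z^\alpha\p_\beta g\quad\text{if }|\alpha|\le1,\qquad f=Z^\alpha F\quad\text{if }|\alpha|=2 .
\]
The initial term is $\ls\sE(0)$. For $|\alpha|=2$, the source $(D-L)f$ is controlled by \eqref{N2}. For $|\alpha|\le1$, it is the sum of $[D-L,\p_\beta]Z^\alpha g$ and $Z^\alpha\p_\beta$ applied to the right side of \eqref{geq}. The second part contributes $O(\sR)$ by \eqref{high}, \eqref{macro} and \eqref{N1}.

If $\beta=0$, the commutator vanishes, and $\int_0^T\|f\|_\flat^2dt\ls\sR$ by \eqref{high}, \eqref{macro} and \eqref{exp}. If $\beta\ne0$, these two terms are controlled by \eqref{comm} and the induction hypothesis. Thus $\|f\|_{Y(m_\beta)}^2\ls\sR$ in all cases.

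Finally, $\|f-\p^\alpha_\beta g\|_{Y(m_\beta)}^2\ls\sR$. For $|\alpha|=1$ this holds because $Z^\alpha=\p^\alpha+O(\eta)\p_x$. For $|\alpha|=2$ it follows from \eqref{exp}, \eqref{high} and \eqref{macro}. This proves \eqref{weighted}.

\section{Global existence and large time behavior}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm}]
Under \eqref{apriori}, Lemma \ref{lemW} gives $\eta\int_0^T\sW\,dt\ls\sR$. Adding \eqref{high}, \eqref{macro} and \eqref{weighted}, we obtain $N\ls\sE(0)+\eta N$. Let $\eta_1$ and $C_1$ be the constants of the local existence result, Lemma \ref{lemloc}. Fix $\eta=\eta_0\le\eta_1$ so small that
\begin{equation}\label{closed}
N\le C_0\sE(0),
\end{equation}
and choose $\varepsilon_1$ with $C_0C_1\varepsilon_1^2\le\eta_0^2$.

Suppose that a nonnegative solution exists on $[0,n]$ and that $\sE\le C_0\sE(0)$ there. This is trivially so for $n=0$. Lemma \ref{lemloc} extends it to $[0,n+1]$, with matching time derivatives at $t=n$ and with $\sE\le C_0C_1\sE(0)\le\eta_0^2$. Hence \eqref{closed} holds for $T=n+1$. By induction the solution is global and satisfies \eqref{bound}.

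Let $F^\sharp$ be another solution in the stated class. Write each solution in its own Eulerian coordinates, normalized by $y(0,0)=0$. The two coordinates agree at $t=0$. On bounded time intervals, $h=F-F^\sharp$ satisfies the hypothesis of Lemma \ref{lemlin}(i) with $m=m_*$, and $Dh=Q(F,h)+Q(h,F^\sharp)$. Since $|F-\mu|_\flat\ls\eta_0$, \eqref{tri} and \eqref{gar} give
\[
\frac d{dt}\int|h|_*^2\,dy\ls\Big(1+\sup_y|F^\sharp|_{*,+}^2\Big)\int|h|_*^2\,dy .
\]
The factor in brackets is locally integrable in time, so $h=0$. The two mass coordinates then agree as well.

For \eqref{limit}, put $X(t)=\|\wt U_x\|^2+\|g_x\|_*^2$. As $|f|_*\le|f|_{m_0,+}$, we have $X+|X'|\ls\cD\in L^1(0,\infty)$. Hence $X(t)\to0$, and
\[
\sup_x|F-\bar M|_*^2\ls\sup_x\big(|\wt U|^2+|g|_*^2+\delta^2\omega^2\big)\ls\sqrt{\cE X}+\frac{\delta^2}{1+t}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
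Let $\varepsilon_0\le\min\{\varepsilon_1,1/20\}$ and apply Theorem \ref{thm} with $q=q(0)=\varepsilon_0$. By \eqref{decay} and \eqref{bound},
\[
\int_0^\infty q_3\,dt\ls\delta^2+\int_0^\infty\cD_{\varepsilon_0}\,dt\ls\varepsilon_0^2 .
\]
So $\varepsilon_0/2\le q(t)\le\varepsilon_0$ if $\varepsilon_0$ is small. Both $\cE_q$ and $\cD_q$ increase with $q$. The bound therefore follows from \eqref{bound}, and any solution satisfying it lies in the uniqueness class of Theorem \ref{thm}.
\end{proof}

\section{Appendix}\label{s6}

\subsection{Estimates on the collision terms}
Estimates of the following type are well known \cite{Guo,SG,CM}. We prove the version used here.

\begin{lemma}\label{lemQ}
For every weight $m$,
\begin{gather}
|Q(f,h)|_{m,-}\ls|f|_\flat|h|_{m,+},\label{tri}\\
\max\big\{\langle Q(\mu,h),h\rangle_m,\ \langle Lh,h\rangle_m\big\}\le-c|h|_{m,+}^2+C|h|_\flat^2 .\label{gar}
\end{gather}
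For $|\alpha|+|\beta|\le2$ and $m\in\{m_*,m_\beta\}$,
\begin{equation}\label{prod}
\|\p^\alpha_\beta Q(f,h)\|_{m,-}^2\ls E[f]\,E^+[h].
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla m=\gamma\xi m$ with $\gamma=2b+k\jx^{-2}$, and $\sigma[\xi]\ls\jx^{-1}$. For a test function $\psi$, the field $X=m^{-1}\nabla(m^2\psi)$ therefore satisfies $\int\sigma[X]\,d\xi\ls|\psi|_{m,+}^2$. Moreover
\[
\langle Q(f,h),\psi\rangle_m=-\int mX\cdot(\phi*f)\nabla h\,d\xi+\int mh\,X\cdot(\dv\phi*f)\,d\xi,\qquad \dv\phi=-\frac{2\xi}{|\xi|^3}.
\]
Let $n=\xi-\xi'$. For any vector $V$, $|n\times V|\le\min\{|n||V|,\ |\xi\times V|+|\xi'||V|\}$. By \eqref{sigma} and $\jx\ls\langle n\rangle\langle\xi'\rangle$,
\[
0\le V\cdot\phi(n)V=\frac{|n\times V|^2}{|n|^3}\ls\frac{\langle\xi'\rangle^2\jx^3}{|n|\langle n\rangle^2}\,\sigma[V]\ls\Big(1+\frac1{|n|}\Big)\langle\xi'\rangle^5\sigma[V].
\]
The Cauchy--Schwarz inequality in $\xi'$ gives $V\cdot(\phi*|f|)V\ls|f|_\flat\sigma[V]$. So the first integral is $\ls|f|_\flat|h|_{m,+}|\psi|_{m,+}$.

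For the second integral, split the kernel at $|n|=1$. Since $|n|^{-2}\in L^{6/5}(|n|<1)$, Young's inequality yields
\[
|\dv\phi*f|\ls\jx^{-2}|f|_\flat+\jx^{-3}f^\circ,\qquad |f^\circ|_{L^3}\ls|f|_\flat .
\]
By \eqref{sigma}, the second integral is thus bounded by a constant times
\[
|f|_\flat\big(|\jx^{-1/2}mh|_{L^2}+|\jx^{-3/2}mh|_{L^6}\big)|\psi|_{m,+}.
\]
As $|\jx^{-3/2}mh|_{H^1}\ls|h|_{m,+}$, the Sobolev inequality completes the proof of \eqref{tri}.

From $\phi(n)n=0$ we get $\phi*\nabla\mu=-\sigma\xi$. Hence $Q(\mu,h)=\dv(\sigma(\nabla h+\xi h))$ and $\dv(\sigma\xi)=8\pi\mu$. With $\psi=mh$,
\begin{align*}
-\langle Q(\mu,h),h\rangle_m&=\int(\nabla\psi+\gamma\xi\psi)\cdot\sigma\big(\nabla\psi+(1-\gamma)\xi\psi\big)d\xi\\
&=\int\Big(\sigma[\nabla\psi]+\big(\gamma(1-\gamma)\sigma[\xi]-4\pi\mu\big)\psi^2\Big)d\xi .
\end{align*}
At infinity $\gamma\to2b\in[1/4,3/4]$, so the coefficient of $\psi^2$ is at least $c\jx^{-1}$ outside a fixed ball. This proves \eqref{gar} for $Q(\mu,\cdot)$. The remaining part of $L$ satisfies $|Q(h,\mu)|_{m,-}\ls|h|_\flat$ by \eqref{tri}.

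Finally, $Q$ commutes with translations in $\xi$, so the Leibniz rule holds for $\p^\alpha_\beta Q$. Apply \eqref{tri} to each term. If $f$ carries at most one derivative, take it in $L^\infty$ in space. Otherwise $h$ carries none, and we take $h$ in $L^\infty$. This gives \eqref{prod}.
\end{proof}

\subsection{Burnett functions}
The next lemma replaces the decay estimate that \cite{DYY} takes from \cite{DY}.

\begin{lemma}\label{lemB}
Let $S$ be $\hat A\mu$ or $\hat B_1\mu$. The equation $Lf=S$ has a unique microscopic solution with $|f|_{*,+}<\infty$. It has the parity of $S$, and $|\p_\beta f|\le C_\beta e^{-|\xi|^2/3}$ for all $\beta$.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{coer}, and parity from uniqueness. Let $m=e^{b|\xi|^2}$ with $1/4\le b<3/8$, and let $\varpi=m^2+K\mu^{-1}$. By \eqref{gar} and \eqref{coer}, for large $K$ the form $-\int\varpi h\,Lf\,d\xi$ is coercive on the microscopic functions with the norm $|\cdot|_{m,+}$. The Lax--Milgram lemma gives such a function $f$ with $\int\varpi h(Lf-S)\,d\xi=0$ for all microscopic $h$. The same identity holds when $\varpi h$ is a collision invariant, and these $h$ span a complement of the microscopic functions. So $Lf=S$.

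Suppose that $|\p_\beta f|_{m,+}<\infty$ for all $|\beta|\le j$ and all $b<3/8$. Let $h$ be a difference quotient of $\p_\beta f$, with $|\beta|=j$. Bounded translations cost only an arbitrarily small decrease of $b$. By the Leibniz rule and \eqref{tri}, $|Lh|_{m,-}+|h|_\flat$ is therefore bounded uniformly in the step. By \eqref{gar}, so is $|h|_{m,+}$. Induction on $j$ and the Sobolev embedding finish the proof.
\end{proof}

\subsection{A technical lemma for weighted macro estimates}

\begin{lemma}\label{lemW}
Under \eqref{apriori}, $\int_0^T\sW\,dt\ls N$.
\end{lemma}

\begin{proof}
Following \cite{HLM}, let $\varphi_j=\int_{-\infty}^x\omega^j\,dx'$ for $j=1,2$. Then
\[
\varphi_1\ls1,\qquad 4\lambda\varphi_{1t}=\omega_x,\qquad \varphi_2\ls(1+t)^{-1/2},\qquad|\varphi_{2t}|\ls(1+t)^{-3/2}.
\]
Let $\chi$ be one of the functions $\varphi_1^2\wt s/\theta$, $\varphi_2\wt p$, $\varphi_2\wt u_1/v$. It satisfies $|\chi|\ls|z|$ and $|\chi_x|\ls\omega|z|+|z_x|+|z||U_x|$. An integration by parts, \eqref{small} and \eqref{decay} give
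\[
\Big|\int\chi H\,dx\Big|+\Big|\int\chi(\Pi_{1x}+\bar u_{1t})\,dx\Big|+\int|\chi||z||\bar U_t|\,dx\ls\mathsf S:=\sqrt{\sW\sD}+\sD .
\]
Since $\bar u_{1x}=\bar v_t$, this covers the right sides of \eqref{ps} and of the momentum equation in \eqref{pert}. Hence
\[
\frac d{dt}\int\frac{\varphi_1^2\wt s^{\,2}}2\,dx=\frac1{4\lambda}\int\varphi_1\omega_x\wt s^{\,2}dx+O(\mathsf S)=-\frac1{4\lambda}\|\omega\wt s\|^2+O(\mathsf S)
\]
and
\[
\frac d{dt}\int\varphi_2\wt p\,\wt u_1\,dx=\frac12\int\omega^2\Big(\wt p^{\,2}+\frac{5p}{3v}\wt u_1^2\Big)dx+\frac56\int\varphi_2\Big(\frac pv\Big)_x\wt u_1^2\,dx+O\Big(\mathsf S+\frac{\sE}{(1+t)^{3/2}}\Big).
\]
By \eqref{decay} and $\|\wt u_1\|_{L^\infty}^2\le2\|\wt u_1\|\|\wt u_{1x}\|$,
\[
\int\varphi_2|U_x|\wt u_1^2\,dx\ls\delta\sW+(1+t)^{-1/2}(\sE\sD)^{3/4}\ls\sD+(1+t)^{-2}\sE .
\]
So the functional $\mathcal I=\int(\frac12\varphi_1^2\wt s^{\,2}-\varphi_2\wt p\,\wt u_1)\,dx$ satisfies $|\mathcal I|\ls\sE$ and
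\[
\mathcal I'+c\sW\le C\big(\sD+(1+t)^{-3/2}\sE\big).
\]
Integration over $[0,T]$ proves the lemma.
\end{proof}

\subsection{Local existence}
Here we use the coordinates $(t,y)$, in which $D=\p_t+\xi_1\p_y$. At fixed time $dy=v\,dx$, so the spatial norms in $x$ and $y$ are equivalent. For $n\le2$, let $Y^n$ consist of the functions $f$ with $\p_y^j\p_\beta f\in Y(m_\beta)$ for $j+|\beta|\le n$.

\begin{lemma}\label{lemlin}
\textup{(i)} If $\|f\|_m+\|f\|_{m,+}+\|Df\|_{m,-}\in L^2(I)$, then $f\in Y(m)$ and
\begin{equation}\label{id}
\frac d{dt}\int|f|_m^2\,dy=2\int\langle Df,f\rangle_m\,dy .
\end{equation}
\textup{(ii)} On $I=[t_0,t_0+1]$, the problem $(D-L)f=S$, $f(t_0)=f^0$ has a unique solution in $Y^n$ whenever the right side below is finite, and
\[
\|f\|_{Y^n}^2\ls\sum_{j+|\beta|\le n}\Big(\|\p_y^j\p_\beta f^0\|_{m_\beta}^2+\int_I\|\p_y^j\p_\beta S\|_{m_\beta,-}^2\,dt\Big).
\]
\end{lemma}

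\begin{proof}
(i) Mollification in $y$ and multiplication by a smooth cutoff $\chi(\xi/K)$ commute with $D$, and they converge to the identity in the three norms. After these operations $\xi_1\p_y$ is bounded and skew-symmetric. The usual energy identity for parabolic equations then applies, to the regularized functions and to their differences, and we pass to the limit.

(ii) As in \cite{De}, we use the theorem of Lions \cite[Ch.~III]{Li}. Let $\mathcal H$ be a Hilbert space and $\mathcal T$ a subspace with a stronger pre-Hilbert norm. Let $\mathsf a$ be bilinear on $\mathcal H\times\mathcal T$, continuous in the first argument, with $\mathsf a(\psi,\psi)\ge c\|\psi\|_{\mathcal T}^2$. Then each continuous linear form on $\mathcal T$ equals $\mathsf a(f,\cdot)$ for some $f\in\mathcal H$.

We take $\|f\|_{\mathcal H}^2=\int_I(\|f\|_m^2+\|f\|_{m,+}^2)dt$. We let $\mathcal T$ be the test functions vanishing at $t_0+1$, with $\|\psi\|_{\mathcal T}^2=\|\psi\|_{\mathcal H}^2+\|\psi(t_0)\|_m^2$. By \eqref{gar}, the weak form of $D-L+K$ is coercive for large $K$. Multiplying by $e^{K(t-t_0)}$ and using (i), we obtain a solution in $Y(m)$, for any weight $m$. Uniqueness and the bound in $Y(m)$ follow from \eqref{lin} and Gronwall's lemma.

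Difference quotients in $y$ give the $y$-derivatives. Difference quotients in $\xi$ show, by induction on $|\beta|$, that $\p_y^j\p_\beta f\in Y(m)$ for a weight with slightly smaller $b$. By \eqref{comm}, the differentiated equation has a solution in $Y(m_\beta)$ with the required bound. By uniqueness in $Y(m)$, this solution is $\p_y^j\p_\beta f$.
\end{proof}

\begin{lemma}\label{lemloc}
There are $\eta_1>0$ and $C_1\ge1$ with the following property. Let $t_0\ge0$, $|U_\pm-U_*|\le\eta_1$, $F(t_0)\ge0$ and $\sE(t_0)\le\eta_1^2$. Then \eqref{lag} has a solution $F\ge0$ on $I=[t_0,t_0+1]$ with
\[
\sup_I\sE+\int_I\cD\,dt\le C_1\sE(t_0).
\]
The functions entering $\cE$ are continuous in time in their norms, and at both ends of $I$ the time derivatives are those given by the equation.
\end{lemma}

\begin{proof}
\emph{Change of unknown.} Define $y$ at time $t_0$ by $dy=v\,dx$. Let $M^0(y,\xi)$ be $\bar M(t_0)$ in this coordinate. We solve \eqref{eul} for $F=M^0+f$ and then return to the mass coordinate.

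By \eqref{decay}, $\p_y^j(M^0-\mu)=\cO(\eta_1)$ for $j\le2$, and $\p_y^jM^0=\cO(h)$ with $\|h\|\ls\delta$ for $1\le j\le3$. While $U$ is near $U_*$ and has bounded first derivatives, the latter bound also holds on $I$ for $Z^\alpha(\bar M-M^0)$, $|\alpha|\le2$. For $\alpha=0$ this is seen by integrating $Z_0\bar M$ in time.

Now $\wt U$ is a smooth function of $\bar U$ and of the moments of $F-\bar M$, and it vanishes with these moments. Also $F-\bar M=(M-\bar M)+\bar G+g$. Form $E[f]$ and $E^+[f]$ with derivatives in $(t,y)$. Whenever $\sE$ or $E[f]+\delta$ is small, the chain rule and $H^1(\R)\subset L^\infty$ give
\[
\sE\approx E[f]+\delta,\qquad \cD\ls E^+[f]+\sE .
\]
It thus suffices to construct $f$ with $\sup_IE[f]+\int_IE^+[f]\,dt\ls\sE(t_0)$.

\emph{Fixed point.} We treat the time derivatives as separate unknowns $f_1,f_2$. Their data at $t_0$ are $f_1=Q(F,F)-\xi_1F_y$ and $f_2=L_Ff_1-\xi_1f_{1y}$, and the system is
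\begin{equation}\label{jet}
DF=Q(F,F),\qquad Df_1=L_Ff_1,\qquad Df_2=L_Ff_2+L_{f_1}f_1 .
\end{equation}
For $\mathbf f=(f,f_1,f_2)$ it reads
\[
(D-L)\mathbf f=L_{M^0-\mu}\mathbf f+\big(Q(f,f)-\xi_1M^0_y,\ L_ff_1,\ L_ff_2+L_{f_1}f_1\big).
\]
The proof of \eqref{prod} applies with $f_j$ in place of $\p_t^jf$. By Lemma \ref{lemlin}(ii), we obtain a fixed point problem in $Y^2\times Y^1\times Y^0$. The map is the sum of a constant of size $O(\sqrt{\sE(t_0)})$, a linear map of norm $O(\eta_1)$ and a bounded quadratic map. For small $\eta_1$ it is a contraction on a ball of radius $O(\sqrt{\sE(t_0)})$.

\emph{Identification of $f_1$ and $f_2$.} Put
\[
d_1=f-f(t_0)-\int_{t_0}^tf_1\,dt',\qquad d_2=f_1-f_1(t_0)-\int_{t_0}^tf_2\,dt' .
\]
Since $|h|_{*,+}\ls|h|_*+|\nabla_\xi h|_*$, the functions $f,f_y,f_1$ are continuous in time for $\|\cdot\|_{*,+}$. In particular $d_1,\p_yd_1,d_2\in Y(m_*)$, with norms $O(\eta_1)$. We integrate in time the second equation of \eqref{jet} and the identity $\p_tQ(F-d_1,F-d_1)=L_{F-d_1}f_1$. Comparing the results gives
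\[
Dd_1=L_{F-d_1/2}\,d_1-\int_{t_0}^tL_{f_1}d_1\,dt',\qquad d_1(t_0)=0 .
\]
By \eqref{tri} and the linear estimate in $Y(m_*)$, $\|d_1\|_{Y(m_*)}\ls\eta_1\|d_1\|_{Y(m_*)}$. So $d_1=0$. In the same way, the third equation of \eqref{jet} and $\p_tL_F(f_1-d_2)=L_Ff_2+L_{f_1}(f_1-d_2)$ give
\[
Dd_2=L_Fd_2-\int_{t_0}^tL_{f_1}d_2\,dt',
\]
and so $d_2=0$. Thus $f_j=\p_t^jf$. By the continuity just noted, the first two equations of \eqref{jet} hold at every $t\in I$.

\emph{Nonnegativity.} Let $F^-=\max\{-F,0\}$. On $\{F<0\}$ we have $M^0\le|f|$, and everywhere $\sigma[\nabla_\xi M^0]\ls\jx^{-1}(M^0)^2$. Hence $|F^-|_*\le|f|_*$ and $|F^-|_{*,+}\ls|f|_{*,+}$. After regularizing $f$ as in Lemma \ref{lemlin}(i), we may therefore test \eqref{eul} with $F^-$. The operator $Q(F,\cdot)$ is local and $|F-\mu|_\flat\ls\eta_1$. So \eqref{tri} and \eqref{gar} give
\[
\frac12\frac d{dt}\int|F^-|_*^2\,dy=\int\langle Q(F,F^-),F^-\rangle_*\,dy\le C\int|F^-|_*^2\,dy .
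\]
As $F^-(t_0)=0$, we conclude that $F\ge0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM} K. Carrapatoso and S. Mischler, Landau equation for very soft and Coulomb potentials near Maxwellians, \emph{Ann. PDE} 3 (2017), Paper No. 1.

\bibitem{De} P. Degond, Global existence of smooth solutions for the Vlasov--Fokker--Planck equation in 1 and 2 space dimensions, \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986), 519--542.

\bibitem{DL} P. Degond and M. Lemou, Dispersion relations for the linearized Fokker--Planck equation, \emph{Arch. Ration. Mech. Anal.} 138 (1997), 137--167.

\bibitem{DHLX} R.-J. Duan, F. Huang, R. Li and L. Xu, Nonlinear stability and optimal decay rate of the planar entropy wave for Landau equation, arXiv:2606.14158.

\bibitem{DYY} R.-J. Duan, D.-C. Yang and H.-J. Yu, Asymptotics toward viscous contact waves for solutions of the Landau equation, \emph{Comm. Math. Phys.} 394 (2022), 471--529; arXiv:2103.12929.

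\bibitem{DY} R.-J. Duan and H.-J. Yu, The Vlasov--Poisson--Landau system near a local Maxwellian, \emph{Adv. Math.} 362 (2020), 106956.

\bibitem{DP} C. J. van Duyn and L. A. Peletier, A class of similarity solutions of the nonlinear diffusion equation, \emph{Nonlinear Anal.} 1 (1977), 223--233.

\bibitem{Guo} Y. Guo, The Landau equation in a periodic box, \emph{Comm. Math. Phys.} 231 (2002), 391--434.

\bibitem{Guo04} Y. Guo, The Boltzmann equation in the whole space, \emph{Indiana Univ. Math. J.} 53 (2004), 1081--1094.

\bibitem{HLM} F. Huang, J. Li and A. Matsumura, Asymptotic stability of combination of viscous contact wave with rarefaction waves for one-dimensional compressible Navier--Stokes system, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 89--116.

\bibitem{HMX} F. Huang, A. Matsumura and Z. Xin, Stability of contact discontinuities for the 1-D compressible Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 179 (2006), 55--77.

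\bibitem{HXY} F. Huang, Z. Xin and T. Yang, Contact discontinuity with general perturbations for gas motions, \emph{Adv. Math.} 219 (2008), 1246--1297.

\bibitem{HY} F. Huang and T. Yang, Stability of contact discontinuity for the Boltzmann equation, \emph{J. Differential Equations} 229 (2006), 698--742.

\bibitem{Ka} S. Kawashima, The Boltzmann equation and thirteen moments, \emph{Japan J. Appl. Math.} 7 (1990), 301--320.

\bibitem{LL} J. Li and Z. Liu, Stability and optimal decay of viscous contact waves under large perturbations, arXiv:2611.11528.

\bibitem{Li} J.-L. Lions, \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}, Springer, Berlin, 1961.

\bibitem{LYY} T.-P. Liu, T. Yang and S.-H. Yu, Energy method for Boltzmann equation, \emph{Physica D} 188 (2004), 178--192.

\bibitem{LYYZ} T.-P. Liu, T. Yang, S.-H. Yu and H.-J. Zhao, Nonlinear stability of rarefaction waves for the Boltzmann equation, \emph{Arch. Ration. Mech. Anal.} 181 (2006), 333--371.

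\bibitem{LY} T.-P. Liu and S.-H. Yu, Boltzmann equation: micro-macro decompositions and positivity of shock profiles, \emph{Comm. Math. Phys.} 246 (2004), 133--179.

\bibitem{SG} R. M. Strain and Y. Guo, Exponential decay for soft potentials near Maxwellian, \emph{Arch. Ration. Mech. Anal.} 187 (2008), 287--339.

\end{thebibliography}

\end{document}
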